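\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\crank}{\mathsf{cr}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\onewc}{\mathrm{wcol}^{\rightarrow}}
\newcommand{\cycwc}{\mathrm{wcol}^{\circ}}

\title{Low cycle rank colorings of digraphs\\ excluding a subdivision or a butterfly minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of digraphs has \emph{low cycle rank colorings} if, for every $p$, its members can be colored with a bounded number of colors so that any $p$ color classes induce a digraph of bounded cycle rank.
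We prove that a class closed under topological minors has such colorings if and only if it excludes a \textsl{split clique}.
In particular, every proper butterfly-minor-closed class has them.
This extends the theorem of Ne\v{s}et\v{r}il and Ossona de Mendez on low treedepth colorings to digraphs.
When a butterfly minor is excluded, we also show that a random deletion, affecting each vertex with probability at most $\varepsilon$, leaves cycle rank polynomial in $1/\varepsilon$.
Finally, we show that having low cycle rank colorings neither implies nor follows from having bounded reachable expansion.
\end{abstract}

\section{Introduction}

Much of the importance of \textsl{treedepth} comes from a decomposition theorem.
Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO06} proved that, for every $p$, the graphs excluding a fixed minor can be colored with a bounded number of colors so that any $p$ color classes induce a graph of bounded treedepth.
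This built on the corresponding result for treewidth by DeVos et al.~\cite{DeVos}.
They later extended the theorem to excluded subdivisions, and proved that such \textsl{low treedepth colorings} characterize the classes of bounded expansion~\cite{NO08}.
The theory of sparse graph classes grew out of these results.

For digraphs, the counterpart of treedepth is Eggan's \textsl{cycle rank}~\cite{Eggan}.
Hatzel, Kwon, Lee, and Wiederrecht~\cite{HKLW} recently determined the unavoidable butterfly minors of digraphs of large cycle rank.
They also related cycle rank to a directed weak coloring number, and asked for characterizations of the resulting analogue of bounded expansion.
This leads to a basic question: does cycle rank support a decomposition theorem like the one for treedepth?

We say that a class $\mathcal{C}$ of digraphs has \emph{low cycle rank colorings} if for every $p$ there are $N$ and $c$ such that every digraph in $\mathcal{C}$ has a vertex coloring with at most $N$ colors in which any $p$ or fewer color classes induce a digraph of cycle rank at most $c$.
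To our knowledge, the previous results in this direction are the following.
\begin{itemize}
\item The case $p=1$ amounts to bounding the dichromatic number. This was done by Aboulker et al.~\cite{Aboulker} for digraphs excluding a subdivision. For results on excluded minors, see Axenovich et al.~\cite{Axenovich} and M\'esz\'aros and Steiner~\cite{MS}.
\item Kreutzer et al.~\cite{KRSW,KMORS} developed a theory of directed bounded expansion around a different depth parameter. Their classes have bounded average degree, so the theory does not cover all acyclic digraphs.
\end{itemize}
The usual undirected proofs rest on bounds for edge densities or on the graph minor structure theorem, and they do not carry over.
Indeed, digraphs excluding a fixed butterfly minor can have arbitrary underlying graphs, and they can have arbitrarily large minimum out-degree.

Our main result answers the question for all classes closed under topological minors, with a single family of obstructions.
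The \emph{split clique} $S_t$ has vertices $x_1,\dots,x_t,y_1,\dots,y_t$, the edges $(x_i,y_i)$ for all $i$, and the edges $(y_i,x_j)$ for all $i\neq j$.
Contracting the edges $(x_i,y_i)$ yields the complete digraph $K_t$.
A coloring is \emph{$p$-centered} if every strongly connected subdigraph either receives more than $p$ colors or has a color that appears on it exactly once.
In such a coloring, any $i\le p$ color classes induce a digraph of cycle rank at most $i-1$.

\begin{theorem}\label{thm:main}
There is a function $f$ such that, for all integers $t\ge2$ and $p\ge1$, every digraph containing no subdivision of $S_t$ has a $p$-centered coloring with at most $f(t,p)$ colors.
\end{theorem}

Split cliques themselves do not have low cycle rank colorings, so we obtain exact characterizations.

\begin{theorem}\label{thm:classes}
\leavevmode
\begin{enumerate}[(1)]
\item A class closed under topological minors has low cycle rank colorings if and only if it does not contain all split cliques.
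\item A butterfly-minor-closed class has low cycle rank colorings if and only if it is not the class of all digraphs.
\item For a digraph $F$, the digraphs with no subdivision of $F$ have low cycle rank colorings if and only if every vertex of $F$ has in-degree at most $1$ or out-degree at most $1$.
\end{enumerate}
\end{theorem}

For symmetric digraphs, Theorem~\ref{thm:main} specializes to the theorem of Ne\v{s}et\v{r}il and Ossona de Mendez on excluded subdivisions.
It also shows that low cycle rank colorings are a robust notion: replacing cycle rank with directed pathwidth, Kelly-width, DAG-width, or directed treewidth defines exactly the same classes (Corollary~\ref{cor:dtw}).

When a butterfly minor is excluded, we prove a stronger statement with polynomial bounds.

\begin{theorem}\label{thm:fragile}
Let $t\ge2$ be an integer, let $0<\varepsilon<1$, and let $\lambda=\lceil 4t/\varepsilon\rceil$.
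If a digraph $G$ has no $K_t$ butterfly minor, then there are sets $X_1,\dots,X_N\subseteq V(G)$ with $1\le N\le\lambda^{9^t}$ such that
\begin{itemize}
\item every vertex belongs to $X_s$ for at most $\varepsilon N$ indices $s$, and
\item $G-X_s$ has cycle rank less than $\lambda^{9^t}$ for every $s$.
\end{itemize}
\end{theorem}

For undirected graphs, this property is known as fractional treedepth-fragility.
It was established for proper minor-closed classes by Dvo\v{r}\'ak~\cite{Dvorak16}, and with polynomial bounds by Dvo\v{r}\'ak and Sereni~\cite{DS}.

Both theorems are constructive.
In digraphs excluding a split clique as a subdivision, we can find all vertices that lie on short cycles in linear time.
In digraphs excluding a butterfly minor, we obtain a polynomial-time approximation scheme for weighted packings of small strongly connected subdigraphs.

We also investigate the connection with weak coloring numbers.
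Following~\cite{HKLW}, a class has \emph{bounded reachable expansion} if the directed weak coloring number $\onewc_r$ is bounded on it for every $r$.
For undirected graphs, bounded weak coloring numbers are equivalent to low treedepth colorings~\cite{NO08,Zhu}.
Low cycle rank colorings are therefore the obvious candidate for the characterization requested in~\cite[Question~4]{HKLW}.
This candidate fails in both directions.

\begin{theorem}\label{thm:incomparable}
\leavevmode
\begin{enumerate}[(1)]
\item The digraphs without even directed cycles have low cycle rank colorings, but do not have bounded reachable expansion.
\item There is a class of bounded reachable expansion that does not have low cycle rank colorings.
\end{enumerate}
\end{theorem}

The second part also shows that Theorem~\ref{thm:main} becomes false if only subdivisions with short paths are excluded.
On the positive side, we give a two-sided weak coloring number that is bounded on all classes covered by Theorem~\ref{thm:main}.

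\medskip

Let us outline the proofs.
We partition each strongly connected component into layers according to the distances from and to a root.
We then delete every $(p+1)$-st layer, in all possible ways, and repeat this a bounded number of times.
The color of a vertex records the residues of all its distances.
A strongly connected subdigraph $H$ with at most $p$ colors occupies few layers, so in each round some choice of deletions cuts the digraph just below $H$.
The part that is cut away links a whole color class of $H$ to a whole color class of $H$.
After many rounds, one pair of classes has been linked through many disjoint parts.
Menger's theorem then gives either a subdivided split clique or a small set whose deletion reduces the number of colors in each component of $H$.

For Theorem~\ref{thm:fragile}, the number of rounds must not depend on $\varepsilon$.
In each round we therefore also remove a few shortest paths, which connect the current root to the parts removed in all earlier rounds.
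After $2t$ rounds these parts would form a $K_t$ butterfly minor.

Several ingredients come from earlier work.
Deleting layers periodically is Baker's technique~\cite{Baker}, and iterating it is due to Klein, Plotkin, and Rao~\cite{KPR}.
Aboulker et al.~\cite{Aboulker} use layerings in both directions to build subdivisions in the case $p=1$.
Branch sets made of shortest paths go back to Andreae~\cite{Andreae}; see also~\cite{vdH}.
The way we alternate layerings and deletions in Theorem~\ref{thm:fragile} is close in spirit to Dvo\v{r}\'ak's Baker game~\cite{Dvorak20}.

\medskip

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:split} collects the properties of split cliques.
Theorems~\ref{thm:main} and~\ref{thm:classes} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:fragile} in Section~\ref{sec:fragile}.
Section~\ref{sec:wcol} treats weak coloring numbers, and Section~\ref{sec:alg} gives the algorithms.
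We close with open problems in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$.
Digraphs are finite and have no loops or parallel edges, but they may have cycles of length~$2$.
Paths, walks, and cycles are directed.
A strongly connected digraph is non-empty by definition, and a \emph{component} always means a strongly connected component.
The digraph $K_t$ has $t$ vertices and all $t(t-1)$ possible edges.
Colorings are vertex colorings and need not be proper.

\subsection{Subdivisions and butterfly minors}

A \emph{subdivision} of a digraph $F$ is obtained by replacing its edges with internally vertex-disjoint paths in the same direction.
If $G$ contains a subdivision of $F$, then $F$ is a \emph{topological minor} of $G$.
An edge $(u,v)$ is \emph{butterfly contractible} if $u$ has out-degree $1$ or $v$ has in-degree $1$.
A \emph{butterfly minor} of $G$ is obtained from a subdigraph of $G$ by repeatedly contracting such edges.
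Both relations are transitive, and every topological minor is a butterfly minor.

\subsection{Cycle rank}

We give the empty digraph cycle rank $-1$.
If $G$ is strongly connected, then
\[\crank(G)=1+\min_{v\in V(G)}\crank(G-v).\]
For any other digraph, $\crank(G)$ is the maximum over its components.
Thus non-empty acyclic digraphs have cycle rank $0$, as usual.
Cycle rank does not increase when passing to a subdigraph, and $\crank(G)\le|R|+\crank(G-R)$ for every $R\subseteq V(G)$.

A \emph{cycle rank decomposition} of $G$ is a rooted forest on $V(G)$ built as follows.
In each component $C$ we choose a root $u$, and we attach below $u$ a cycle rank decomposition of $C-u$.
The \emph{height} of the forest is the maximum number of ancestors of a vertex, where each vertex is its own ancestor.
The minimum possible height is $\crank(G)+1$.

Let $H$ be a strongly connected subdigraph of $G$.
Following the nested components that contain $H$ until a root lies in $H$, we see that
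\begin{equation}\label{eq:top}
\text{some vertex of $H$ is an ancestor of all vertices of $H$.}
\end{equation}
Hence coloring each vertex by its number of ancestors is $p$-centered for every $p$; see also~\cite{KKL}.

\begin{lemma}\label{lem:product}
Let $G$ be a digraph.
\begin{enumerate}[(1)]
\item In a $p$-centered coloring of $G$, any $i\le p$ color classes induce a digraph of cycle rank at most $i-1$.
\item Suppose that $G$ has a coloring with $N$ colors such that any $p$ or fewer color classes induce a digraph that has a $p$-centered coloring with $M$ colors. Then $G$ has a $p$-centered coloring with at most $N(M+1)^{(N+1)^p}$ colors.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every component of the induced digraph has a uniquely colored vertex. Delete it and use induction on $i$.

(2) For each set $I$ of at most $p$ colors, fix a $p$-centered coloring $\psi_I$ of the digraph induced by these colors, and extend it to $V(G)$ by one dummy color.
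Give each vertex $v$ its old color together with the list of all values $\psi_I(v)$.
Let $H$ be a strongly connected subdigraph with at most $p$ new colors, and let $I$ be its set of old colors.
Then $|I|\le p$, and $\psi_I$ takes at most $p$ values on $H$.
One of these values appears exactly once, so the same holds for one of the new colors.
\end{proof}

Consequently, a class has low cycle rank colorings if and only if, for every $p$, its members have $p$-centered colorings with a bounded number of colors.

\subsection{Distance layers}

Let $C$ be a strongly connected digraph with a chosen root $z$.
For $v\in V(C)$ we write
\[d^+_C(v)=\dist_C(z,v)\qquad\text{and}\qquad d^-_C(v)=\dist_C(v,z).\]

\begin{lemma}\label{lem:layers}
Let $H$ be a strongly connected subdigraph of $C$.
\begin{enumerate}[(1)]
\item The values of $d^+_C$ on $V(H)$ form an interval of integers, and so do the values of $d^-_C$.
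\item If $x$ minimizes $d^+_C$ on $V(H)$, then every shortest $(z,x)$-path in $C$ meets $H$ only in $x$. If $y$ minimizes $d^-_C$ on $V(H)$, then every shortest $(y,z)$-path in $C$ meets $H$ only in $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along an edge, $d^+_C$ increases by at most $1$.
So a path in $H$ from a minimizer to a maximizer attains all intermediate values.
All vertices before $x$ on a shortest $(z,x)$-path have a smaller value than $x$, and so they are not in $H$.
The statements for $d^-_C$ follow by reversing all edges.
\end{proof}

\section{Split cliques}\label{sec:split}

Recall that $S_t$ has the edges $(x_i,y_i)$ for $i\in[t]$ and $(y_i,x_j)$ for distinct $i,j\in[t]$.
It has $t^2$ edges in total.
Each edge $(x_i,y_i)$ is butterfly contractible, so a digraph with no $K_t$ butterfly minor contains no subdivision of $S_t$.

\begin{lemma}\label{lem:splitlower}
The class of all split cliques does not have low cycle rank colorings.
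\end{lemma}
\begin{proof}
For $t\ge2$, the digraph $S_t$ is strongly connected, and deleting any vertex leaves a copy of $S_{t-1}$.
Thus $\crank(S_t)\ge t-1$.
In a coloring of $S_{N^2t}$ with $N$ colors, there are $t$ indices $i$ for which the pairs $(x_i,y_i)$ are colored in the same way.
These vertices induce a copy of $S_t$ with at most two colors.
\end{proof}

\begin{lemma}\label{lem:splituniversal}
A digraph $F$ is a topological minor of some split clique if and only if every vertex of $F$ has in-degree at most $1$ or out-degree at most $1$.
\end{lemma}
\begin{proof}
Split cliques satisfy the degree condition, and it is inherited by topological minors.

Conversely, suppose that $F$ satisfies the condition and $V(F)\subseteq[t]$.
Represent a vertex $i$ by $x_i$ if its out-degree is at most $1$, and by $y_i$ otherwise.
Represent an edge $(i,j)$ by the part of the path $x_iy_ix_jy_j$ between the representatives of $i$ and $j$.
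If $i$ is represented by $x_i$, then $y_i$ is used only for the at most one edge leaving $i$.
Otherwise $x_i$ is used only for the at most one edge entering $i$.
So the paths are internally vertex-disjoint.
\end{proof}

A \emph{haven of order $k$} in $G$ assigns to each set $Z$ of fewer than $k$ vertices a component $\beta(Z)$ of $G-Z$, such that $\beta(Z)\subseteq\beta(Z')$ whenever $Z'\subseteq Z$.
A digraph with a haven of order $k$ has directed treewidth at least $k-1$, by a theorem of Johnson, Robertson, Seymour, and Thomas~\cite{JRST}.

\begin{lemma}\label{lem:haven}
A digraph of directed treewidth at most $w$ contains no subdivision of $S_{2w+4}$.
\end{lemma}
\begin{proof}
Suppose that $G$ contains a subdivision of $S_{2k}$.
Say that a vertex \emph{hits} the index $i$ if it is $x_i$ or $y_i$, or if it subdivides an edge incident with $x_i$ or $y_i$.
Each vertex hits at most two indices.
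So if $|Z|<k$, then at least two indices are not hit by $Z$.
The subdivided split clique on these indices is strongly connected and avoids $Z$.
Let $\beta(Z)$ be the component of $G-Z$ containing it.
This defines a haven of order $k$, which is impossible for $k=w+2$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:classes}}\label{sec:main}

Fix integers $t\ge2$ and $p\ge1$, and let
\[q=p+1,\qquad m=p^2t^2.\]
Let $G$ be a digraph.
We fix a linear ordering of $V(G)$, and take the first vertex of each strongly connected subdigraph as its root.

Let $D$ be an induced subdigraph of $G$ and let $(\alpha,\beta)\in\mathbb{Z}_q^2$.
We obtain $D^{(\alpha,\beta)}$ from $D$ by deleting, in each component $C$ of $D$, all vertices $v$ with
\[d^+_C(v)\equiv\alpha\quad\text{or}\quad d^-_C(v)\equiv\beta\pmod q.\]
For a word $\omega$ over the alphabet $\mathbb{Z}_q^2$, let $G^\omega$ be obtained from $G$ by applying these operations letter by letter.
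For $v\in V(G)$, we define
\[
\varphi_\omega(v)=
\begin{cases}
\bot & \text{if $v\notin V(G^\omega)$,}\\
\star & \text{if $v$ is the root of a component of $G^\omega$,}\\
\bigl(d^+_C(v)\bmod q,\ d^-_C(v)\bmod q\bigr) & \text{if $v$ is another vertex of a component $C$ of $G^\omega$.}
\end{cases}
\]
The \emph{layer coloring} of $G$ gives each vertex $v$ the list of values $\varphi_\omega(v)$ over all words $\omega$ of length less than $m$.
It uses at most $(q^2+2)^{q^{2m}}$ colors.

All colors in the next two lemmas refer to the layer coloring.
A \emph{class} of a subdigraph $H$ is a non-empty set consisting of all vertices of $H$ of one color.

\begin{lemma}\label{lem:links}
Let $H$ be a strongly connected subdigraph of $G$ that has at most $p$ classes, each of size at least $2$.
Then there are classes $X$ and $Y$ of $H$, possibly equal, and $t^2$ pairwise disjoint subsets of $V(G)\setminus V(H)$ with the following property.
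For each of these subsets $Z$, and all $y\in Y$ and $x\in X$ with $x\ne y$, there is a $(y,x)$-path in $G$ whose internal vertices lie in $Z$.
\end{lemma}
\begin{proof}
We construct words $\omega_1,\dots,\omega_{m+1}$ such that $\omega_a$ has length $a-1$ and $H$ is contained in a component $C_a$ of $G^{\omega_a}$.
We start with the empty word $\omega_1$.

Suppose that $\omega_a$ has been constructed for some $a\le m$, and let $z_a$ be the root of $C_a$.
If $z_a$ belonged to $H$, it would be the only vertex of $H$ on which $\varphi_{\omega_a}$ takes the value $\star$.
It would then form a class of size $1$.
So $z_a\notin V(H)$, and the color of each vertex of $H$ determines its values of $d^+_{C_a}$ and $d^-_{C_a}$ modulo $q$.

Let $i$ and $j$ be the minima of $d^+_{C_a}$ and $d^-_{C_a}$ on $V(H)$.
By Lemma~\ref{lem:layers}(1), the values of $d^+_{C_a}$ on $V(H)$ form an interval.
This interval has at most $p$ elements, since $q$ consecutive values would give $q$ different colors.
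In particular, its elements have distinct residues modulo $q$, and none of them is congruent to $i-1$.
It follows that $d^+_{C_a}$ is constant on each class of $H$.
Let $X_a$ be a class on which it equals $i$.
In the same way, no value of $d^-_{C_a}$ on $V(H)$ is congruent to $j-1$, and there is a class $Y_a$ on which $d^-_{C_a}$ equals $j$.

Obtain $\omega_{a+1}$ by appending the letter $(i-1,j-1)$ to $\omega_a$.
Then $H$ is contained in a component $C_{a+1}$ of $G^{\omega_{a+1}}$, and $C_{a+1}\subseteq C_a$.
The values of $d^+_{C_a}$ on $V(C_{a+1})$ form an interval that contains $i$ but not $i-1$.
So every vertex of $X_a$ minimizes $d^+_{C_a}$ on $V(C_{a+1})$.
Likewise, every vertex of $Y_a$ minimizes $d^-_{C_a}$ on $V(C_{a+1})$.

Let $Z_a=V(C_a)\setminus V(C_{a+1})$.
Take distinct vertices $y\in Y_a$ and $x\in X_a$.
By Lemma~\ref{lem:layers}(2), a shortest $(y,z_a)$-path in $C_a$ followed by a shortest $(z_a,x)$-path in $C_a$ is a walk whose internal vertices lie in $Z_a$.
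This walk contains a $(y,x)$-path.

The sets $Z_1,\dots,Z_m$ are pairwise disjoint and avoid $V(H)$.
There are at most $p^2$ possibilities for the pair $(X_a,Y_a)$, so some pair $(X,Y)$ occurs for at least $t^2$ indices $a$.
The corresponding sets $Z_a$ are as required.
\end{proof}

\begin{lemma}\label{lem:separator}
Suppose that $G$ contains no subdivision of $S_t$, and let $H$ be a strongly connected subdigraph with at most $p$ classes.
Then one of the following holds.
\begin{enumerate}[(1)]
\item Some class $R$ of $H$ has fewer than $2t$ vertices.
\item There are distinct classes $X$ and $Y$ of $H$, and a set $R$ of fewer than $t$ vertices that meets every path in $H$ from $X$ to $Y$.
\end{enumerate}
In both cases, every component of $H-R$ has fewer colors than $H$.
\end{lemma}
\begin{proof}
Suppose that (1) fails, and apply Lemma~\ref{lem:links} to obtain $X$, $Y$, and $t^2$ disjoint sets.

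If $X=Y$, choose distinct vertices $x_1,\dots,x_t,y_1,\dots,y_t$ in this class.
Routing each of the $t^2$ edges of $S_t$ through a different one of the sets gives a subdivision of $S_t$, a contradiction.
So $X\neq Y$, and these classes are disjoint.

Suppose that $H$ contains $t$ vertex-disjoint paths from $X$ to $Y$, where the $i$-th path goes from $x_i\in X$ to $y_i\in Y$.
For all $i\ne j$, join $y_i$ to $x_j$ through one of the sets, using a different set for each pair.
As the sets avoid $V(H)$, we again obtain a subdivision of $S_t$.
So there are no such paths, and Menger's theorem gives (2).

In case (1), a color disappears from $H-R$.
In case (2), no component of $H-R$ meets both $X$ and $Y$.
\end{proof}

We obtain the following explicit form of our main result.

\begin{theorem}\label{thm:explicit}
If $G$ contains no subdivision of $S_t$, then any $i\le p$ color classes of the layer coloring induce a digraph of cycle rank less than $(2t-1)i$.
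For fixed $t$ and $p$, the coloring, and cycle rank decompositions of height at most $(2t-1)p$ for all these digraphs, can be computed in time $\mathcal{O}(|V(G)|+|E(G)|)$.
\end{theorem}
\begin{proof}
We show by induction on $i\le p$ that a subdigraph whose components each have at most $i$ colors has cycle rank at most $(2t-1)i-1$.
For $i=0$ the subdigraph is empty.
For $i\ge1$, let $H$ be one of its components, and take $R$ from Lemma~\ref{lem:separator}.
Then
\[\crank(H)\le|R|+\crank(H-R)\le(2t-1)+(2t-1)(i-1)-1=(2t-1)i-1.\]

For the algorithm, note that there is a bounded number of digraphs $G^\omega$.
Each is handled in linear time by computing its components and performing two breadth-first searches in each.
The number of sets of at most $p$ colors is also bounded.
Given $H$, we find $R$ in time linear in the size of $H$, by counting the classes and performing at most $t$ flow augmentations for each ordered pair of classes.
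We use the vertices of $R$ as roots until none is left, recomputing the components each time, and then recurse.
The recursion has depth at most $p$, and the digraphs at each depth are vertex-disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:explicit} and~\eqref{eq:top}, the layer coloring satisfies the hypothesis of Lemma~\ref{lem:product}(2) with $M=(2t-1)p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
(1) If the class does not contain $S_t$, then none of its members contains a subdivision of $S_t$.
We may assume that $t\ge2$, and Theorem~\ref{thm:main} applies.
The converse is Lemma~\ref{lem:splitlower}.

(2) A butterfly-minor-closed class is closed under topological minors.
If it contains all split cliques, then it contains all complete digraphs, and hence all digraphs.
Now apply (1).

(3) This follows from (1) and Lemma~\ref{lem:splituniversal}.
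\end{proof}

For any digraph parameter, we can define low colorings by substituting it for cycle rank.

\begin{corollary}\label{cor:dtw}
A class has low directed treewidth colorings if and only if it has low cycle rank colorings.
The same holds with DAG-width, Kelly-width, or directed pathwidth in place of directed treewidth.
\end{corollary}
\begin{proof}
Each of these parameters is bounded on classes of bounded cycle rank, and bounding any of them bounds directed treewidth; see~\cite[Figure~2]{HKLW} for references.
So it suffices to consider a coloring in which any $p$ or fewer color classes induce a digraph of directed treewidth at most $w$.
By Lemma~\ref{lem:haven} and Theorem~\ref{thm:main}, each of these digraphs has a $p$-centered coloring with $f(2w+4,p)$ colors.
Now apply Lemma~\ref{lem:product}(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:fragile}}\label{sec:fragile}

We first give a criterion for a complete butterfly minor.
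It pairs up the given sets in the way that M\'esz\'aros and Steiner~\cite{MS} pair up the branch sets of a strong minor.

\begin{lemma}\label{lem:clique}
Let $Z_1,\dots,Z_{2t}$ be pairwise disjoint vertex sets in a digraph $G$, and let $z_a\in Z_a$ for each $a\in[2t]$.
Suppose that for all distinct $a,b\in[2t]$ there is an edge $e_{ab}$ whose tail can be reached from $z_a$ in $G[Z_a]$, and whose head can reach $z_b$ in $G[Z_b]$.
Then $K_t$ is a butterfly minor of $G$.
\end{lemma}
\begin{proof}
For $k\in[t]$, write $e_{2k-1,2k}=(u_k,v_k)$.
Since $z_{2k-1}$ can reach $u_k$ in $G[Z_{2k-1}]$, this digraph has an in-arborescence $I_k$ rooted at $u_k$ that contains every vertex that can reach $z_{2k-1}$ in it.
Similarly, $G[Z_{2k}]$ has an out-arborescence $O_k$ rooted at $v_k$ that contains every vertex reachable from $z_{2k}$ in it.
For distinct $k,\ell\in[t]$, the edge $e_{2k,2\ell-1}$ goes from $O_k$ to $I_\ell$.

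Consider the subdigraph formed by these edges, the edges $(u_k,v_k)$, and the arborescences.
In it, each vertex of $I_k$ has out-degree $1$ and each vertex of $O_k$ has in-degree $1$.
So we can contract $I_k$, then $O_k$, and then $(u_k,v_k)$, for every $k$.
The result is $K_t$.
\end{proof}

For the rest of this section, let $t$, $\varepsilon$, $\lambda$, and $G$ be as in Theorem~\ref{thm:fragile}.
For $a\ge1$, let
\[w_a=\lambda^{3^{a-1}}\qquad\text{and}\qquad n_a=w_a/\lambda.\]
Then $n_1=1$ and $n_{a+1}=n_aw_a^2$.

\paragraph{Cells.}
We build a rooted forest whose nodes, called \emph{cells}, are strongly connected induced subdigraphs of $G$.
The same subdigraph may occur as several cells.
The cells of depth $1$ are the components of $G$.
Every other cell carries a \emph{label}, which is a pair of non-negative integers.

Let $C$ be a cell of depth $a$, let $C_1,\dots,C_a=C$ be its ancestors in order of depth, and let $(i_b,j_b)$ be the label of $C_{b+1}$.
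The construction ensures the following.
\begin{itemize}
\item[$(\ast)$] For every $b\in[a-1]$, the cell $C$ contains vertices $x_b(C)$ and $y_b(C)$ such that
\[d^+_{C_b}(x_b(C))=i_b\qquad\text{and}\qquad d^-_{C_b}(y_b(C))=j_b.\]
\end{itemize}
We fix such vertices and call them the \emph{anchors} of $C$.
We also choose an arbitrary root $z_C\in V(C)$, which defines $d^+_C$ and $d^-_C$.

For each anchor, choose a shortest path in $C$ from $z_C$ to the anchor, and a shortest path in $C$ from the anchor to $z_C$.
The \emph{skeleton} $B_C$ consists of $z_C$ and the vertices of these $4(a-1)$ paths.
Note that $G[B_C]$ is strongly connected.

For $i,j\ge0$, we define the \emph{window}
\[W_C(i,j)=\{v\in V(C): i\le d^+_C(v)<i+w_a\ \text{ and }\ j\le d^-_C(v)<j+w_a\}.\]
The children of $C$ with label $(i,j)$ are those components of $G[W_C(i,j)\setminus B_C]$ that satisfy $(\ast)$ when regarded as cells of depth $a+1$ with this label.

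\begin{lemma}\label{lem:depth}
Every cell has depth less than $2t$.
\end{lemma}
\begin{proof}
Suppose that $C_1,\dots,C_{2t}$ are cells such that $C_a$ has depth $a$ and $C_{a+1}$ is a child of $C_a$.
Let $Z_a=V(C_a)\setminus V(C_{a+1})$ for $a<2t$, let $Z_{2t}=V(C_{2t})$, and let $z_a=z_{C_a}$.
The sets $Z_a$ are pairwise disjoint, and $z_a\in B_{C_a}\subseteq Z_a$.

Let $b<a$.
The anchor $x_b(C_a)$ belongs to $C_{b+1}$, which lies in the window $W_{C_b}(i_b,j_b)$.
So this anchor minimizes $d^+_{C_b}$ on $V(C_{b+1})$.
By Lemma~\ref{lem:layers}(2), a shortest path in $C_b$ from $z_b$ to $x_b(C_a)$ lies in $Z_b$ except for its last vertex.
Let $e_{ba}$ be its last edge.
The head of $e_{ba}$ lies in $B_{C_a}$, so it can reach $z_a$ in $G[Z_a]$.

Symmetrically, let $e_{ab}$ be the first edge of a shortest path in $C_b$ from $y_b(C_a)$ to $z_b$.
These edges satisfy the hypothesis of Lemma~\ref{lem:clique}.
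So $K_t$ is a butterfly minor of $G$, a contradiction.
\end{proof}

For $v\in V(G)$, let $A(v)$ be the union of the sets $B_C\cap W_C(i,j)$ over all cells $C$ and all pairs $(i,j)$ with $v\in W_C(i,j)$.

\begin{lemma}\label{lem:count}
Every vertex $v$ lies in at most $n_a$ cells of depth $a$, and $|A(v)|\le\lambda^{9^t}$.
\end{lemma}
\begin{proof}
For a cell $C$ of depth $a$, there are at most $w_a^2$ pairs $(i,j)$ with $v\in W_C(i,j)$.
For each of them, at most one child of $C$ with label $(i,j)$ contains $v$.
Since $n_{a+1}=n_aw_a^2$, the first claim follows by induction.

A shortest path in $C$ from or to $z_C$ has at most $w_a$ vertices in any window.
Hence $|B_C\cap W_C(i,j)|\le1+4(a-1)w_a\le4aw_a$.
We have $w_{2t-1}=\lambda^{9^{t-1}}$ and $\sum_{a=1}^{2t-1}4a\le8t^2\le\lambda^2$.
So by Lemma~\ref{lem:depth},
\[|A(v)|\le\sum_{a=1}^{2t-1}n_aw_a^2\cdot4aw_a\le\lambda^2\cdot\frac{w_{2t-1}^4}{\lambda}=\lambda^{4\cdot9^{t-1}+1}\le\lambda^{9^t}.\qedhere\]
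\end{proof}

Let $N=w_{2t-1}$.
For $s\in[N]$, let $X_s$ be the set of vertices $v$ for which there is a cell $C$ containing $v$, of depth $a$ say, such that
\[d^+_C(v)\equiv s\quad\text{or}\quad d^-_C(v)\equiv s\pmod{w_a}.\]

\begin{lemma}\label{lem:center}
Every strongly connected subdigraph $H$ of $G-X_s$ has a vertex that belongs to $A(v)$ for all $v\in V(H)$.
\end{lemma}
\begin{proof}
Consider a cell $C$ with ancestors $C_1,\dots,C_a=C$.
Say that $C$ \emph{follows} $H$ if $H\subseteq C$ and, for every $b<a$, the label of $C_{b+1}$ consists of the minima of $d^+_{C_b}$ and $d^-_{C_b}$ on $V(H)$.
The component of $G$ containing $H$ follows $H$.
By Lemma~\ref{lem:depth}, we can choose a cell $C$ of maximum depth $a$ that follows $H$.

Let $i$ and $j$ be the minima of $d^+_C$ and $d^-_C$ on $V(H)$.
The values of each of these functions on $V(H)$ form an interval that avoids the residue $s$ modulo $w_a$.
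Therefore $V(H)\subseteq W_C(i,j)$.

Suppose that $H$ avoids $B_C$.
Then $H$ lies in a component $C'$ of $G[W_C(i,j)\setminus B_C]$.
This component satisfies $(\ast)$, because all the required anchors can be found in $H$.
So $C'$ is a child of $C$ that follows $H$, contrary to the choice of $C$.
Hence $H$ has a vertex in $B_C\cap W_C(i,j)$, and this vertex belongs to $A(v)$ for all $v\in V(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fragile}]
For $a<2t$, the number $w_a$ divides $N$.
By Lemmas~\ref{lem:depth} and~\ref{lem:count}, the number of indices $s$ with $v\in X_s$ is therefore at most
\[\sum_{a=1}^{2t-1}2n_a\cdot\frac{N}{w_a}=\frac{(4t-2)N}{\lambda}\le\varepsilon N.\]
Build a cycle rank decomposition of $G-X_s$ by always choosing the vertex from Lemma~\ref{lem:center} as the root of a component.
Then all ancestors of a vertex $v$ lie in $A(v)$.
By Lemma~\ref{lem:count}, the decomposition has height at most $\lambda^{9^t}$.
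\end{proof}

For fixed $t$ and $\varepsilon$, there are $\mathcal{O}(|V(G)|)$ cells by Lemma~\ref{lem:count}.
So the sets $X_s$ and the decompositions can be computed in polynomial time.

Theorem~\ref{thm:fragile} also gives a better bound on the number of colors than Section~\ref{sec:main}.

\begin{corollary}\label{cor:colors}
For every $t\ge2$ there is a polynomial $g_t$ such that every digraph with no $K_t$ butterfly minor has a $p$-centered coloring with at most $2^{g_t(p)}$ colors, for every $p\ge1$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:fragile} with $\varepsilon=1/(p+1)$, so that $\lambda=4t(p+1)$.
Color each vertex $v$ by a list of length $N$.
Its $s$-th entry is $0$ if $v\in X_s$, and otherwise it is the number of ancestors of $v$ in an optimal cycle rank decomposition of $G-X_s$.
This uses at most $(\lambda^{9^t}+1)^N$ colors.

Each color has at most $N/(p+1)$ zero entries.
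So a strongly connected subdigraph with at most $p$ colors avoids some $X_s$.
By~\eqref{eq:top}, one of its vertices has a unique $s$-th entry.
\end{proof}

\section{Weak coloring numbers}\label{sec:wcol}

Let $L$ be a linear ordering of $V(G)$.
A vertex $u$ is \emph{weakly $r$-reachable} from $v$ if there is a $(v,u)$-path of length at most $r$ on which $u$ is the least vertex.
The number $\onewc_r(G)$ is the minimum, over all $L$, of the largest number of vertices that are weakly $r$-reachable from a single vertex.

\begin{proof}[Proof of Theorem~\ref{thm:incomparable}(1)]
We use the parity argument of Seymour and Thomassen~\cite{ST}.
The digraph $S_3$ has three cycles of length $4$ and two cycles of length $6$.
Each edge $(x_i,y_i)$ lies on four of them, and each other edge lies on two.
So in any subdivision of $S_3$, the lengths of these five cycles have an even sum, and one of them is even.
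Thus digraphs without even cycles contain no subdivision of $S_3$, and Theorem~\ref{thm:main} applies.

Thomassen~\cite{Thomassen} constructed, for every $d$, a digraph of minimum out-degree at least $d$ with no even cycle.
Considering the last vertex of an ordering shows that such a digraph has $\onewc_1\ge d+1$.
\end{proof}

For the second part, we use a variant of the shift graphs of Erd\H{o}s and Hajnal~\cite{EH}.
For $n\ge k\ge2$, let $D_{k,n}$ be the digraph whose vertices are the integers in $[n]$ and the strictly decreasing $k$-tuples over $[n]$.
For each such tuple $\mathbf{a}=(a_1,\dots,a_k)$, it has
\begin{itemize}
\item an edge from $\mathbf{a}$ to $a_1$,
\item a \emph{shift edge} from $\mathbf{a}$ to $(a_2,\dots,a_k,b)$ for every $b\in[a_k-1]$, and
\item an edge from $b$ to $\mathbf{a}$ for every $b\in[a_k-1]$.
\end{itemize}

\begin{lemma}\label{lem:shiftwcol}
For $r\le k$, we have $\onewc_r(D_{k,n})\le r+1$.
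\end{lemma}
\begin{proof}
Order the integers increasingly, and place the tuples after them in non-increasing order of their first entries.
Every shift edge goes forward in this ordering.
Let $P$ be a $(v,u)$-path of length at most $r$ whose least vertex is $u\ne v$.
If $u$ were a tuple, then $P$ would consist of shift edges only, and $v$ would precede $u$.
So $u$ is an integer.

Suppose that $P$ contains another integer, and let $b$ be the last one before $u$.
Then $b>u$.
The tuple following $b$ on $P$ has all its entries greater than $b$, while the tuple preceding $u$ has first entry $u$.
There are at least $k$ shift edges between these tuples, which contradicts $r\le k$.

Hence $v$ is a tuple, and $P$ consists of at most $r-1$ shift edges followed by an edge to $u$.
So $u$ is one of the first $r$ entries of $v$.
\end{proof}

\begin{lemma}\label{lem:shiftramsey}
For every $k\ge2$ there is an integer $n(k)$ such that every coloring of $D_{k,n(k)}$ with $k$ colors admits a subdivision of $K_k$ that receives at most two colors.
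\end{lemma}
\begin{proof}
For large $n$, Ramsey's theorem gives a set $M\subseteq[n]$ of size $2k^3+k$ such that all integers in $M$ have one color, and all tuples over $M$ have one color.
Call the $k^3$ smallest elements of $M$ \emph{low}, the $k^3$ largest \emph{high}, and the remaining $k$ elements \emph{middle}.

For each ordered pair $(a,b)$ of distinct middle elements, reserve high elements $c_1>\dots>c_k$ and low elements $e_1>\dots>e_{k-1}$.
We can do this so that no element is reserved for two pairs.
The blocks of $k$ consecutive terms of the sequence
\[c_1,\dots,c_k,\ b,\ e_1,\dots,e_{k-1}\]
form a path of shift edges.
There is an edge from $a$ to its first vertex, and an edge from its last vertex to $b$.
Every block contains an element reserved for $(a,b)$.
So the resulting paths are internally vertex-disjoint, and they form a subdivision of $K_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incomparable}(2)]
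Let $\mathcal{D}=\{D_{k,n(k)}:k\ge2\}$.
For every $r$, all but finitely many members of $\mathcal{D}$ have $\onewc_r\le r+1$ by Lemma~\ref{lem:shiftwcol}.
So $\mathcal{D}$ has bounded reachable expansion.

For $k\ge2$, a subdivision of $K_k$ is strongly connected, and deleting any vertex leaves a subdivision of $K_{k-1}$.
It therefore has cycle rank at least $k-1$.
By Lemma~\ref{lem:shiftramsey}, the class $\mathcal{D}$ does not have low cycle rank colorings.
\end{proof}

The class $\mathcal{D}$ shows that long paths are needed in Theorem~\ref{thm:main}.
To see this, suppose that $G$ contains a subdivision of $S_t$ in which every edge is replaced by a path of length at most $r$.
Fix an ordering of $V(G)$.
Let $m_i$ be the least vertex on the path replacing $(x_i,y_i)$, and choose $i$ so that $m_i$ is greatest.
For each $j\ne i$, the least vertex on the subdivided path $y_ix_jy_j$ is weakly $2r$-reachable from $y_i$.
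These vertices precede $y_i$, and so they are distinct.
Hence $\onewc_{2r}(G)\ge t$.
Thus, for every $r$, the members of $\mathcal{D}$ contain such subdivisions only for bounded $t$.

We now give a coloring number that does fit our theorems.
Given an ordering of $V(G)$, say that $u$ is \emph{cyclically $r$-reachable} from $v$ if some strongly connected subdigraph with at most $r$ vertices contains $v$ and has $u$ as its least vertex.
Define $\cycwc_r(G)$ from this notion in the same way as $\onewc_r(G)$.

For $r=\infty$, the vertices cyclically reachable from $v$ are exactly the ancestors of $v$ in the cycle rank decomposition that always chooses the least vertex as the root.
Every decomposition arises in this way, so $\cycwc_\infty(G)=\crank(G)+1$.
This parallels the identity for $\onewc_\infty$ in~\cite{HKLW}.

\begin{theorem}\label{thm:cyclic}
If a class has low cycle rank colorings, then $\cycwc_r$ is bounded on it for every $r\in\mathbb{N}$.
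For digraphs with no $K_t$ butterfly minor, the bound is polynomial in $r$.
\end{theorem}
\begin{proof}
Suppose that every vertex $v$ has a set $U(v)$ of at most $k$ vertices with the following property: every strongly connected subdigraph $H$ with at most $r$ vertices has a vertex $w_H$ that lies in $U(v)$ for all $v\in V(H)$.
We claim that $\cycwc_r(G)\le k(2k+1)$.

Consider the undirected graph that joins each $v$ to the other vertices of $U(v)$.
Each of its subgraphs has average degree at most $2k$.
So there is an ordering in which every vertex has at most $2k$ earlier neighbors.
Let $u$ be the least vertex of a subdigraph $H$ as above, and let $v\in V(H)$.
Since $w_H\in U(u)$, the vertex $u$ is $w_H$ or an earlier neighbor of $w_H$.
Since $w_H\in U(v)$, this leaves at most $k(2k+1)$ possibilities for $u$, given $v$.
This proves the claim.

For the first statement, take a low cycle rank coloring for $p=r$.
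For each set of at most $r$ colors, fix an optimal cycle rank decomposition of the digraph they induce.
Let $U(v)$ consist of the ancestors of $v$ in all these decompositions.
The required property follows from~\eqref{eq:top}.

For the second statement, apply Theorem~\ref{thm:fragile} with $\varepsilon=1/(r+1)$, and use optimal decompositions of the digraphs $G-X_s$ instead.
Every set of at most $r$ vertices avoids some $X_s$, so we may take $k=(4t(r+1))^{2\cdot9^t}$.
\end{proof}

\section{Algorithmic consequences}\label{sec:alg}

In general digraphs, no linear-time algorithm is known even for detecting a cycle of length $3$.

\begin{corollary}
Fix $t$ and $r$.
Given a digraph $G$ with no subdivision of $S_t$, we can find in time $\mathcal{O}(|V(G)|+|E(G)|)$ all vertices that lie on a cycle of length at most $r$, together with the length of a shortest cycle through each of them.
\end{corollary}
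\begin{proof}
Compute the decompositions from Theorem~\ref{thm:explicit} for $p=r$.
For each decomposition and each of its nodes $w$, let $C$ be the subdigraph induced by the descendants of $w$.
Compute the distances in $C$ from and to $w$.
For each $v\in V(C)\setminus\{w\}$, record the number $\dist_C(w,v)+\dist_C(v,w)$ at both $v$ and $w$.
Every vertex and every edge belongs to a bounded number of the digraphs $C$, so this takes linear time.

A number recorded at a vertex is the length of a closed walk through it, and so it is at least the length of a shortest cycle through it.
Conversely, a cycle of length at most $r$ has at most $r$ colors.
By~\eqref{eq:top}, it lies in one of the digraphs $C$ and contains the corresponding vertex $w$.
So each of its vertices receives a number that is at most its length.
\end{proof}

\begin{corollary}
Fix $t$, $k$, and $0<\delta<1$.
Suppose we are given a digraph $G$ with no $K_t$ butterfly minor, and a family $\mathcal{F}$ of strongly connected subdigraphs of $G$, each with at most $k$ vertices and a non-negative weight.
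Then we can find in polynomial time a subfamily of pairwise vertex-disjoint members whose weight is at least $1-\delta$ times the maximum.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:fragile} with $\varepsilon=\delta/k$.
Each member of $\mathcal{F}$ meets $X_s$ for at most $\delta N$ indices $s$.
So for some $s$, the members of an optimal solution that avoid $X_s$ carry at least a $1-\delta$ fraction of its weight.
It therefore suffices to solve the problem exactly in each digraph $G-X_s$, for which we have a cycle rank decomposition of bounded height $h$.

For a node $w$ and a vertex set $Y$, let $\mu(w,Y)$ be the maximum weight of a solution that uses only descendants of $w$ and avoids $Y$.
At most one member of such a solution contains $w$.
Every other member is strongly connected, so it lies among the descendants of a single child of $w$.
Therefore
\[\mu(w,Y)=\max_Q\Bigl(\mathrm{weight}(Q)+\sum_{w'\text{ child of }w}\mu\bigl(w',Y\cup V(Q)\bigr)\Bigr).\]
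Here $Q$ is either empty, with weight $0$, or a member of $\mathcal{F}$ that contains $w$, uses only descendants of $w$, and avoids $Y$.
The optimum is the sum of $\mu(w,\emptyset)$ over all roots $w$.
Only sets $Y$ of size at most $kh$ arise, so the recursion can be evaluated in polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that cycle rank plays the same role for excluded butterfly minors and subdivisions as treedepth does in the undirected theory, with split cliques as the only obstruction.
The bounds, however, are weaker than those known for graphs.
The number of colors in Theorem~\ref{thm:explicit} is doubly exponential in a polynomial of $p$, and passing to $p$-centered colorings costs one more exponential.
Corollary~\ref{cor:colors} is singly exponential in a polynomial of $p$.
For undirected graphs, polynomial bounds are known both for excluded minors~\cite{PS} and for excluded subdivisions~\cite{DFMS}.

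\begin{question}
For fixed $t$, do digraphs with no subdivision of $S_t$ have $p$-centered colorings with a number of colors polynomial in $p$?
\end{question}

If we ask only for bounded directed treewidth, the theorem of DeVos et al.~\cite{DeVos} suggests that far fewer colors may be enough.

\begin{question}
Can the vertices of every digraph with no $K_t$ butterfly minor be partitioned into $p+1$ sets so that any $p$ of them induce a digraph of directed treewidth bounded in terms of $t$ and $p$?
\end{question}

Finally, Theorem~\ref{thm:classes} concerns classes closed under topological minors.
For arbitrary classes, the digraphs $D_{k,n}$ show that excluding short subdivisions of split cliques is not enough.

\begin{question}
Is there a structural characterization of all classes of digraphs that have low cycle rank colorings?
\end{question}

\end{document}
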